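\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Db}{\mathbf D^b}
\newcommand{\Dperf}{\mathbf D^{\mathrm{perf}}}
\newcommand{\Dsg}{\mathbf D^{\mathrm{sg}}}
\newcommand{\Dle}{\mathbf D^{\leq 0}}
\newcommand{\bS}{\mathsf S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\HH}{HH}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
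\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Categorical absorptions of cones over Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalck and Pavic constructed Kawamata type semiorthogonal decompositions for anticanonical
cones over Fano varieties satisfying a hypothesis on helices, which they call strong. We prove
that this hypothesis is also necessary for Fano varieties of dimension at most three, and we
determine exactly when it holds. The cone over a Fano threefold $Z$ has such a decomposition
if and only if $b_3(Z)=0$ and $(-K_Z)^3\geq 18+\rho(Z)$. This happens for every member of
$54$ of the $105$ deformation families. For the remaining families, no projective variety
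whose only singular point is of this type has such a decomposition. The proof uses a finite
criterion for strongness and two obstructions, all valid in any dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A full exceptional sequence describes the derived category of a smooth projective variety in
terms of linear algebra. A singular Gorenstein variety never has one. The natural replacement
is a \emph{Kawamata type semiorthogonal decomposition (KSOD)} \cite{KPS}, that is, an
admissible semiorthogonal decomposition
\begin{equation}\label{eq:ksod}
\Db(X)=\langle \cP,\Db(R_1),\ldots,\Db(R_l)\rangle
\end{equation}
with $\cP\subset\Dperf(X)$ and finite dimensional algebras $R_i$. These algebras absorb the
singularities of $X$ in the sense of Kuznetsov \& Shinder \cite{KS}.

KSODs have been constructed for toric surfaces by Karmazyn, Kuznetsov \& Shinder \cite{KKS}
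and for $\PP(1,1,1,3)$ by Kawamata \cite{Kaw}. Obstructions were found in \cite{KPS,KKP}.
Recently, Kalck \& Pavic \cite{KP} obtained KSODs for anticanonical cones over \emph{strong}
Fano varieties. Strongness is a condition on infinitely many Ext-groups. It was verified in
\cite{KP} for projective spaces, quadrics, del Pezzo surfaces of degree at least five, the
quintic del Pezzo threefold, and products of these. Among threefolds, this gives nine families.

Two questions remain: which Fano varieties are strong, and is strongness necessary for a
KSOD? We answer both for Fano varieties of dimension at most three.

\subsection{Main results}
We work over $\C$, and Fano varieties are smooth. For a Fano variety $Z$ of dimension $n$,
we set
\[
L=\omega_Z^{-1},\qquad R=\bigoplus_{j\geq0}H^0(Z,L^j),\qquad C(Z)=\Proj R[t],\quad\deg t=1.
\]
Consider a full exceptional sequence with direct sum $\mathcal E$, in a category with Serre
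functor $\bS$. We call it \emph{$k$-geometric} if
$\Hom^\bullet(\mathcal E,(\bS^{-1}[k])^j\mathcal E)$ is concentrated in degree $0$ for all
$j\geq0$. For a sequence of length $m$, this means geometric of type $(m,k+1)$ in the
terminology of \cite{BS,KP}.

\begin{definition}[{\cite[Definition 1.1]{KP}}]
The Fano variety $Z$ is \emph{strong} if $R$ is generated in degree one and
$\OO_Z^\perp$ has an $(n-1)$-geometric sequence $\mathbb L$. It is \emph{very strong} if
$\mathbb L$ can be chosen such that $(\mathbb L,\OO_Z)$ is $n$-geometric in $\Db(Z)$.
\end{definition}

By \cite[Theorem 1.3]{KP}, the cone $X=C(Z)$ over a strong Fano variety has a KSOD
\begin{equation}\label{eq:cone}
\Db(X)=\langle\Db(A),\OO_X,\OO_X(1)\rangle
\end{equation}
for some finite dimensional algebra $A$. Our main result is the sharp form of this theorem
for cones of dimension at most four.

\begin{theorem}\label{T:main}
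Let $Z$ be a Fano variety of dimension at most three. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item There is a projective variety with a KSOD whose only singular point is analytically
isomorphic to the vertex of $C(Z)$.
\item The cone $C(Z)$ has a KSOD of the form \eqref{eq:cone}.
\item $Z$ is strong.
\item $Z$ is very strong.
\item $H^2(Z,\Omega_Z^1)=0$ and $H^1(Z,\Omega^1_Z\otimes L)=0$.
\item $Z$ is $\PP^1$, a del Pezzo surface of degree at least five, or a threefold with
\[
b_3(Z)=0\qquad\text{and}\qquad(-K_Z)^3\geq18+\rho(Z).
\]
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:list}
We number the families of Fano threefolds as in Mori \& Mukai \cite{MM}, where 4-13 is the
family added in the erratum. There are $59$ families with $b_3=0$. The inequality in (f)
fails for five of them: the family 3-5, and the products of $\PP^1$ with del Pezzo surfaces of
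degree at most four. The other $54$ families are
\begin{gather*}
\text{1-10, 1-15, 1-16, 1-17;}\qquad
\text{2-20, 2-21, 2-22, 2-24, 2-26, 2-27, 2-29 to 2-36;}\\
\text{3-8, 3-10, 3-12, 3-13, 3-15 to 3-31;}\qquad
\text{4-3 to 4-13;}\qquad\text{5-1, 5-2, 5-3;}\qquad\text{6-1.}
\end{gather*}
Of these, $45$ are not among the examples of \cite{KP}. The theorem applies to every member
of each family.
\end{example}

Theorem \ref{T:main} rests on two results that hold in all dimensions. The first replaces the
helix by a single exceptional sequence.

\begin{theorem}[Theorem \ref{T:narrow}]\label{T:introcrit}
Let $Z$ be a Fano variety of dimension $n$ with a full exceptional sequence
$(S_0,\ldots,S_m)$, where $S_0$ is a shifted line bundle. Assume that
$\Hom^\bullet(S_i,S_j)$ lies in degrees $[1,n-1]$ for $0<i<j$, and in degrees $[1,n]$ for
$0=i<j$. Then $Z$ is very strong, and $\mathbb L$ can be chosen to consist of vector bundles.
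\end{theorem}

The $S_i$ may be torsion sheaves, and the bundles in $\mathbb L$ never have to be computed.
This makes the criterion well suited to blow-ups. For instance, a Fano blow-up of $\PP^3$
along disjoint smooth rational curves is very strong whenever these curves impose
independent conditions on quadrics. The second result gives the obstructions.

\begin{theorem}[Theorem \ref{T:obstruction}]
Let $Z$ be a Fano variety of any dimension satisfying condition (a) of Theorem \ref{T:main}.
Then $H^q(Z,\Omega_Z^p)=0$ for $p\neq q$, and $H^1(Z,\Omega_Z^1\otimes L)=0$.
\end{theorem}

\begin{remark}
In dimension $n\geq4$ we only obtain this sufficient condition and this necessary condition.
We do not know whether (a), (b) and (c) of Theorem \ref{T:main} remain equivalent there.
\end{remark}

\subsection{The algebras and their singularity categories}
For the threefolds in Example \ref{ex:list}, our sequence $\mathbb L$ consists of vector
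bundles. So \cite[Theorem 1.12 and Corollary 1.15]{KP} apply and give the following.

\begin{corollary}
Let $Z$ belong to one of the $54$ families, let $s$ be the vertex of $C(Z)$, and let $E$ be
the endomorphism algebra of $\mathbb L$. The algebra $A$ in \eqref{eq:cone} can be taken to be
the split square-zero extension of $E$ by $\bS_E^{-1}(E)[2]$, and
$\Dsg(\widehat\OO_{C(Z),s})\cong\Dsg(A)$.
\end{corollary}

\subsection{Related work}
The relation between geometric helices and global dimension goes back to Bondal \&
Polishchuk \cite{BP}, Bridgeland \& Stern \cite{BS} and Buchweitz \& Hille, cf.\ \cite{To}.
Theorem \ref{T:introcrit} is a version of it in terms of simple objects. Orlov's blow-up
formula was used to write down exceptional sequences on Fano threefolds by Ciolli \cite{Ci}.
The decompositions in Subsections \ref{ss:bundles} and \ref{ss:quintic} are modelled on those
of Kuznetsov \cite{Ku2} for conic bundles and of Xie \cite{Xie} for quintic del Pezzo fibrations.

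The group $H^1(Z,\Omega^1_Z\otimes L)$ appears in the computation of the K-theory of cones by
Corti\~nas, Haesemeyer, Walker \& Weibel \cite{CHWW}, which suggested our second obstruction.
For Fano threefolds it equals $H^1(Z,\wedge^2T_Z)$ and was computed by Belmans, Fatighenti \&
Tanturri \cite{BFT}. We do not use these computations.

\subsection*{Notation}
Functors between derived categories are derived, and we often omit pullbacks. In an
exceptional sequence $(S_0,\ldots,S_m)$ we have $\Hom^\bullet(S_j,S_i)=0$ for $j>i$. We
constantly use that $\Ext^j(F,G)$ sits in degree $j+a-b$ of $\Hom^\bullet(F[a],G[b])$.

\section{Narrow sequences imply categorical absorption}

Throughout this section, $Z$ is a smooth projective variety of dimension $n\geq1$.

\begin{definition}
A full exceptional sequence $(S_0,\ldots,S_m)$ in $\Db(Z)$ is \emph{narrow} if $S_0$ is a
shifted line bundle and, for all $i<j$, the space $\Hom^\bullet(S_i,S_j)$ lies in degrees
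$[1,n-1]$ if $i>0$, and in degrees $[1,n]$ if $i=0$.
\end{definition}

\begin{theorem}\label{T:narrow}
If $Z$ is Fano and has a narrow sequence, then $Z$ is very strong, with $\mathbb L$
consisting of vector bundles.
\end{theorem}

\begin{proof}
After twisting and shifting the whole sequence, we may assume $S_0=\omega_Z[n]$. Let
$(P_m,\ldots,P_0)$ be the dual exceptional sequence, characterized by
$\Hom^\bullet(P_i,S_j)=\delta_{ij}\C$. Serre duality gives $P_0=\OO_Z$. Hence
\[
\OO_Z^\perp=\langle S_1,\ldots,S_m\rangle=\langle P_m,\ldots,P_1\rangle .
\]
Set $P=\bigoplus_iP_i$ and $\mathbb L=(P_m,\ldots,P_1)$.

We have $\Hom^{\leq0}(S_i,S_j)=0$ for $i\neq j$. So the $S_i$ are the simple objects in the
heart of a bounded t-structure \cite[Lemma 3.14]{Ma}. Its aisle $\Dle$ is the extension closure
of the objects $S_i[k]$ with $k\geq0$. Every object $F$ has a filtration with factors
$\Hom^\bullet(P_i,F)\otimes S_i$. Therefore
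\begin{equation}\label{eq:aisle}
\Dle=\{F\mid\Hom^{>0}(P,F)=0\}=\{F\mi\Hom^{<0}(F,S_i)=0\text{ for all }i\}.
\end{equation}
In particular, $P\in\Dle$. For $k>0$, Serre duality and narrowness give
\[
\Hom^{-k}(S_j\otimes L,S_i)\cong\Hom^{n+k}(S_i,S_j)^*=0 .
\]
Thus $-\otimes L$ preserves $\Dle$. The same argument in $\OO_Z^\perp$ shows that
$\Phi:=\bS_{\OO^\perp}^{-1}[n-1]$ preserves $\Dle\cap\OO_Z^\perp$.

It follows that $H^{>0}(Z,P^\vee\otimes P\otimes L^j)=0$ for all $j\geq0$. As $L$ is ample,
$P^\vee\otimes P$ has no cohomology sheaves in positive degrees. Since $\OO_Z$ is a summand of
$P$, the same holds for $P$ and for $P^\vee$. So $P$ is a vector bundle, and
$(\mathbb L,\OO_Z)$ is $n$-geometric.

The inverse Serre functor of $\OO_Z^\perp$ is that of $\Db(Z)$ followed by left mutation
through $\OO_Z$. Hence
\begin{equation}\label{eq:Phi}
\Phi(F)=\Cone\bigl(H^\bullet(F\otimes L)\otimes\OO_Z\to F\otimes L\bigr)[-1].
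\end{equation}
This functor preserves complexes without cohomology sheaves in negative degrees. So
$\Hom^{<0}(P_i,\Phi^jP_l)=0$ for $i,l\geq1$ and $j\geq0$. The groups in positive degrees vanish
by \eqref{eq:aisle}. Thus $\mathbb L$ is $(n-1)$-geometric.

It remains to see that $R$ is generated in degree one. Formula \eqref{eq:Phi} defines $\Phi$
on all of $\Db(Z)$, and $\Phi(\omega_Z)=0$. Let $P'$ be the cocone of the non-zero map
$\OO_Z\to\omega_Z[n]$. Then $P'\in\OO_Z^\perp$, and $P'\in\Dle$ by \eqref{eq:aisle}. So
$M:=\Phi(\OO_Z)\cong\Phi(P')$ lies in $\Dle$. The object $M$ is the cocone of
$R_1\otimes\OO_Z\to L$, and $H^1(M\otimes L^j)=0$ for $j\geq0$. Hence
$R_1\otimes R_j\to R_{j+1}$ is surjective.
\end{proof}

\begin{remark}\label{R:dual}
Dualizing reverses the order of a sequence. So it is enough to find a sequence in which the
\emph{last} object is a shifted line bundle, and degree $n$ occurs only in morphisms to this
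object.
\end{remark}

\section{Narrow sequences and blow-ups}

In this section, $Y$ is a smooth projective threefold and $C\subset Y$ is a disjoint union of
smooth rational curves. Let $\widetilde Y$ be the blow-up of $C$, with exceptional divisor $E$.
For a component $C'$ of $C$, let $N_k$ be the pullback of $\OO_{C'}(k)$ to the corresponding
component of $E$, twisted by $\OO(E)$.

\begin{lemma}\label{L:insert}
Let $(\mathbb X,\mathbb X')$ be a full exceptional sequence on $Y$. Then
\[
(\mathbb X(E),\,N_1[1],\,N_2,\,\mathbb X')
\]
is a full exceptional sequence on $\widetilde Y$, where the middle pair occurs once for each
component of $C$. For $X\in\mathbb X$ and $X'\in\mathbb X'$, we have
$\Hom^\bullet(X(E),X')=\Hom^\bullet(X,X'\otimes I_C)$.

All morphisms to or from $N_1[1]$ and $N_2$ satisfy the bounds required for narrowness,
provided that for each component $C'$ the following hold.
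\begin{enumerate}[label=(\roman*)]
\item Each $X|_{C'}$ is a sum of objects $\OO(e)[2]$ with $e\leq3$, $\OO(2)[1]$ and $\OO_x[1]$.
For the first object of $\mathbb X$, we also allow $\OO(e)[3]$ with $e\leq3$.
\item Each $X'|_{C'}$ is a sum of objects $\OO(e)[1]$ with $e\leq1$, $\OO(e)$ with $e\geq0$,
and $\OO_x$.
\end{enumerate}
Here $x$ denotes a point of $C'$.
\end{lemma}

\begin{proof}
By Orlov's blow-up formula \cite{Or2}, the sequence $(N_1,N_2,\mathbb X,\mathbb X')$ is full and
exceptional. The triangle $X\to X(E)\to X(E)|_E$ shows that the left mutation of $X$ through
the objects $N_k$ is $X(E)$. The pushforward of $\OO(-E)$ is $I_C$. Adjunction and duality for
$E\subset\widetilde Y$ give
\[
\Hom^\bullet(X(E),N_k)=\Hom^\bullet(X|_{C'},\OO(k)),\qquad
\Hom^\bullet(N_k,X')=H^\bullet(X'|_{C'}(-k))[-1].
\]
The bounds are read off from these formulas and the cohomology of $\PP^1$. Finally,
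$\Hom^\bullet(N_1[1],N_2)$ lies in degree $1$, and objects on different components are orthogonal.
\end{proof}

\begin{definition}
A \emph{four-block sequence} on $Y$ is a full strong exceptional sequence of vector bundles
which splits into four consecutive blocks of pairwise orthogonal objects, whose direct sums
$V_3,V_2,V_1,V_0$ satisfy the following: $V_3$ is a line bundle, $V_0=\OO_Y$, and each
$V_a^\vee$ is globally generated.
\end{definition}

For such a sequence, $(V_3[3],V_2[2],V_1[1],V_0)$ is narrow. Here and below, $V_a$ stands for the
list of its summands.

Let $\Sigma\subset Y$ be a finite set of points, which may lie on $C$. Let $Z(C,\Sigma)$ be
obtained by blowing up $\Sigma$ and then the strict transform of $C$. If $\Sigma\subset C$, this
is also the blow-up of $\widetilde Y$ in the fibres of $E$ over $\Sigma$. Set
$J=I_C\cap I_\Sigma^2$.

\begin{proposition}\label{P:blowup}
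Let $Y$ have a four-block sequence. Assume that for $a=2,3$:
\begin{enumerate}[label=(B\arabic*)]
\item on a component of $C$ containing $s$ points of $\Sigma$, the summands of $V_1$ have degree
at most $1-s$, and those of $V_a$ have degree at most $3-2s$;
\item $H^1(C,V_a^\vee\otimes V_1)=0$;
\item $H^0(Y,V_a^\vee)\to H^0(V_a^\vee\otimes\OO_Y/J)$ is surjective.
\end{enumerate}
Then $Z(C,\Sigma)$ has a narrow sequence.
\end{proposition}

Condition (B1) is automatic when $s\leq1$.

\begin{proof}
Let $D=\sum_pD_p$ be the exceptional divisor of the blow-up $Y'$ of $\Sigma$. Set
$A_p=\OO_{D_p}(2D)$ and $B_p=\OO_{D_p}(D)$. Orlov's formula gives
$\Db(Y')=\langle A_p,B_p,\Db(Y)\rangle$. For a bundle $V$ from $Y$, the left mutation of $V$
through the $B_p$ is $V(D)$, and that of $V(D)$ through the $A_p$ is $V(2D)$. So
\[
\mathbb X=(V_3(2D)[3],\,V_2(2D)[2],\,A_p[1]),\qquad
\mathbb X'=(V_1(D)[1],\,B_p,\,\OO)
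\]
together form a full exceptional sequence on $Y'$. Within $\mathbb X$ and within $\mathbb X'$
the bounds hold. Indeed, the morphisms $V_a(2D)\to A_p$ and $V_1(D)\to B_p$ are ordinary Homs,
$\Hom^\bullet(B_p,\OO)=\C[-1]$, and $V_1^\vee\otimes I_\Sigma$ has only $H^0$ and $H^1$.

We apply Lemma \ref{L:insert} to the strict transform of $C$. Conditions (i) and (ii) follow
from (B1), since $A_p$ and $B_p$ restrict to $\OO_x$ or to zero. It remains to consider the
morphisms from $\mathbb X(E)$ to $\mathbb X'$.

The pushforwards of $\OO(-D-E)$ and $\OO(-2D-E)$ to $Y$ are $I_{C\cup\Sigma}$ and $J$. Hence, for
$a=2,3$,
\begin{align*}
\Hom^\bullet(V_a(2D+E)[a],V_1(D)[1])&=H^\bullet(V_a^\vee\otimes V_1\otimes I_{C\cup\Sigma})[1-a],\\
\Hom^\bullet(V_a(2D+E)[a],\OO)&=H^\bullet(V_a^\vee\otimes J)[-a].
\end{align*}
The first cohomology lies in degrees $0$ and $1$ by (B2). The second lies in degree $0$, by
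(B3) and because $H^1(C,V_a^\vee)=0$. This gives the required bounds.

The total transform of $D_p$ is $\PP^2$ or $\mathbb F_1$. On it, the line bundles $\OO(-D-E)$ and
$\OO(-E)$ have no higher cohomology. Denote their spaces of sections by $U$ and $U'$. The
remaining morphism spaces are sums of copies of the following:
\[
\begin{array}{ll}
V_a(2D+E)[a]\to B_p:\quad U[-a],&\qquad A_p(E)[1]\to V_1(D)[1]:\quad U'[-1],\\[2pt]
A_p(E)[1]\to\OO:\quad U[-2],&\qquad A_p(E)[1]\to B_p:\quad U[-1]\oplus U'[-2].
\end{array}
\]
These satisfy the bounds as well.
\end{proof}

\section{Explicit sequences on Fano threefolds}

This section proves the following result. We use the descriptions of the families in
\cite{MM}.

\begin{theorem}\label{T:54}
Every member of the $54$ families in Example \ref{ex:list} has a narrow sequence.
\end{theorem}

Subsection \ref{ss:blowups} treats $46$ families. Subsections \ref{ss:bundles} and
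\ref{ss:quintic} treat four families each.

\subsection{Four-block sequences and their blow-ups}\label{ss:blowups}
Every member of the family 1-10 has a full strong exceptional sequence of four vector bundles
starting with $\OO$ \cite{Ku1,Fa}. Shifting its terms by $3,2,1,0$ gives a narrow sequence.

Each of the next six varieties has a four-block sequence, to which we apply
Proposition \ref{P:blowup}. We use the base point free pencil trick: if
$U\subset H^0(\PP^1,\OO(d))$ is base point free and $e\geq d-1$, then
$U\otimes H^0(\OO(e))\to H^0(\OO(d+e))$ is surjective.

\subsubsection{Projective space (1-17)}
Take $V_a=\OO(-a)$. Condition (B2) is clear. Condition (B1) holds below, since $s\geq2$ only
occurs for two points on a line. If (B3) holds for $a=2$, then $J$ is $3$-regular, so it also
holds for $a=3$. We have
\[
\ell:=h^0(\OO/J\otimes\OO(2))=\sum_{C'}(2\deg C'+1)+2\,\#(\Sigma\cap C)+4\,\#(\Sigma\setminus C).
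\]
So we need the quadrics that contain $C$ and are singular along $\Sigma$ to form a vector
space of dimension $10-\ell$. This property is preserved by deleting points of $\Sigma$ or
connected components of $C\cup\Sigma$. The last column lists the families obtained in this way.
\[
\begin{array}{l|l|l|c|l}
\text{family}&C&\Sigma&10-\ell&\text{by deletion}\\\hline
\text{4-6}&\text{three lines}&\emptyset&1&\text{2-33, 3-25}\\
\text{3-12}&\text{twisted cubic, line}&\emptyset&0&\text{2-27}\\
\text{3-16}&\text{twisted cubic}&\text{a point on }C&1&\\
\text{3-23}&\text{conic}&\text{a point on }C&3&\text{2-30}\\
\text{3-26}&\text{line}&\text{a point off }C&3&\text{2-35}\\
\text{3-19}&\text{conic}&\text{a point off its plane}&1&\\
\text{4-4}&\text{conic, line}&\text{a point on the line, off the plane}&0&\text{3-18}\\
\text{5-2}&\text{two lines}&\text{two points on the first line}&0&\text{3-30, 4-9, 4-12}
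\end{array}
\]
The families 3-19 and 4-4 are described in \cite{MM} as blow-ups of a quadric $Q$ in two
non-collinear points, followed for 4-4 by a conic through both. Projection from one of the
points identifies the blow-up of $Q$ in that point with the blow-up of $\PP^3$ in a conic. This
gives the descriptions in the table.

Three skew lines lie on a unique quadric. A twisted cubic meets every line on an irreducible
quadric containing it, which settles 3-12. In the next four rows, the quadrics are cones over
plane conics containing the projection of $C$ from the point. This projection is a conic, a
line, a line and a conic, respectively. For 4-4, every line on the cone over the conic meets
the conic. For 5-2, a quadric singular at both points is a union of planes through the first
line, so it cannot contain the second.

\subsubsection{The quadric (1-16)}
Take Kapranov's sequence $(\OO(-2),\mathcal S(-1),\OO(-1),\OO)$, where $\mathcal S$ is the spinor
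bundle and $\mathcal S^\vee=\mathcal S(1)$ \cite{Kap}. Condition (B2) holds since
$\mathcal S^\vee$ is globally generated. Condition (B3) asks for
$H^1(\mathcal S^\vee(1)\otimes I_C)=H^1(I_C(2))=0$.

For the families 2-31, 2-29, 2-21, 3-20 and 3-15, the curve $C$ is a line, a conic, a rational
normal quartic, two lines, or a line and a conic. In each case $H^1(I_C(1))=0$. In the last
case this is because the plane of the conic meets $Q$ only in the conic. So $C$ is $2$-regular
and $H^1(I_C(2))=0$. The other vanishing follows from the sequence
$0\to\mathcal S^\vee\to\OO(1)^4\to\mathcal S^\vee(1)\to0$, as
$H^2(\mathcal S^\vee\otimes I_C)=H^1(C,\mathcal S^\vee)=0$.

For 3-10, the curve $C$ consists of two disjoint conics. The tensor product of their Koszul
resolutions is
\[
0\to\OO(-4)\to\OO(-3)^4\to\OO(-2)^4\to I_C\to0.
\]
Both vanishings follow, since $\mathcal S$, $\mathcal S(-1)$, $\mathcal S(-2)$, $\OO(-1)$ and
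$\OO(-2)$ are acyclic.

\subsubsection{The quintic del Pezzo threefold (1-15)}
View $Y$ as a linear section of $\mathrm{Gr}(2,5)$. Take Orlov's sequence
$(\OO(-1),\cU,\cQ^\vee,\OO)$ of tautological bundles \cite{Or1}. For 2-26, 2-22 and 2-20, the
curve $C$ is a rational normal curve of degree $d=1,2,3$. So (B3) holds for $a=3$.

If the map $\C^5\to H^0(C,\cU^\vee)\cong\C^{d+2}$ is not surjective, then
$C\subset\mathrm{Gr}(2,d+1)$. This is impossible for $d=1$. For $d=2,3$, the intersection of
$\mathrm{Gr}(2,d+1)$ with the span of $C$ would give a surface of degree at most $2$ in $Y$. But
the degree of every surface in $Y$ is divisible by $5$. So (B3) holds for $a=2$. The sequence
$0\to\cQ^\vee\to\OO^5\to\cU^\vee\to0$ now gives $H^1(C,\cQ^\vee)=0$. This implies (B2), as
$V_a^\vee$ is globally generated.

\subsubsection{The flag variety (2-32)}
Let $Y\subset\PP^2\times\PP^2$ be a smooth divisor of bidegree $(1,1)$. Let $\Omega_i(1)$ be the
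pullback of $\Omega^1_{\PP^2}(1)$ from the $i$-th factor. Take
\[
V_3=\OO(-1,-1),\qquad V_2=\OO(-1,0)\oplus\OO(0,-1),\qquad V_1=\Omega_1(1)\oplus\Omega_2(1).
\]
The Koszul resolution of $Y$ and Bott's formula show that this sequence is strong exceptional,
with orthogonal blocks. It is full by the projective bundle formula and the sequence
$0\to\OO(-1,0)\to\Omega_2(1)\to\OO(1,-1)\to0$. As in the previous case, (B3) implies (B2).

For 3-13, both projections embed $C$ as a conic, which gives (B3). For 4-7, the curve $C$
consists of two disjoint lines, of bidegrees $(0,1)$ and $(1,0)$. Each projection maps them to a
line and a point. Disjointness means that the point is not on the line, which gives (B3) for
$a=2$. For $a=3$, use that two disjoint lines are linearly normal. The family 3-24 is obtained by
deleting one line.

\subsubsection{The product $(\PP^1)^3$ (3-27)}
Take the exterior product of three copies of $(\OO(-1),\OO)$, with blocks given by total degree.
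For 4-3 and 4-8, the curve $C$ has tridegree $(1,1,2)$ and $(0,1,1)$. All summands of
$V_a^\vee\otimes V_1$ have non-negative degree on $C$, and (B3) follows from the pencil trick.

\subsubsection{The product $\PP^1\times\PP^2$ (2-34)}
Take
\[
V_3=\OO(-1,-2),\qquad V_2=\OO(-1,-1)\oplus\OO(0,-2),\qquad V_1=\OO(-1,0)\oplus\OO(0,-1).
\]
The only summand of $V_a^\vee\otimes V_1$ that is not globally generated is $\OO(-1,2)$. It has
degree at least $-1$ on all curves below, so (B2) holds. We check (B3).
\begin{itemize}
\item For 3-28, 4-10 and 5-3, we have $C=\PP^1\times T$, where $T$ is one, two or three linearly
independent points. For 3-22, the curve $C$ is a conic in a fibre. In these cases (B3) is clear.
\item For 4-11, we have $C=\PP^1\times\{x\}$, and $\Sigma$ is a point of $C$. The sections of
$V_a^\vee$ restrict onto $H^0(C,V_a^\vee)$, and $V_a^\vee\otimes I_C$ is globally generated.
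\item For 3-21, the curve $C$ has bidegree $(2,1)$, and the pencil trick applies. For 4-5, we add
a disjoint curve $\PP^1\times\{x\}$. Then $x$ is not on the line to which the first curve projects.
So multiples of the equation of this line restrict onto the second curve.
\item For 3-17, the threefold is a divisor of tridegree $(1,1,1)$ in
$\PP^1\times\PP^1\times\PP^2$. It is the blow-up of $Y$ in a complete intersection $C$ of two
divisors of bidegree $(1,1)$. The Koszul resolution shows that $C\cong\PP^1$ and that (B3) holds.
\end{itemize}

\subsection{Conic bundles}\label{ss:bundles}

\begin{lemma}\label{L:P2}
Let $f\colon Z\to\PP^2$ be a morphism from a smooth projective threefold with
$f_*\OO_Z=\OO_{\PP^2}$, and let $h$ be the pullback of a line. Assume that
$(\OO,\OO(h),\OO(2h),B_2,B_1,B_0)$ is a full exceptional sequence, that $(B_2,B_1,B_0)$ is strong,
and that $f_*B_a$ is a sum of line bundles $\OO(e)$ with $-a\leq e\leq2-a$. Then
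\[
(\OO[3],\OO(h)[2],\OO(2h)[1],B_2[2],B_1[1],B_0)
\]
is narrow.
\end{lemma}

\begin{proof}
The group $H^j(\PP^2,\OO(e-i))$ sits in degree $j+3-i-a$ of
$\Hom^\bullet(\OO(ih)[3-i],B_a[a])$. If $j=0$ and the group is non-zero, then $i+a\leq2$. So this
degree is at least $1$, and it equals $3$ only if $i=0$. If $j=2$ and the group is non-zero, then
$i+a\geq3$, so the degree is $1$ or $2$.
\end{proof}

\subsubsection{The families 2-36 and 3-29}
Let $Y=\PP(\OO\oplus\OO(2))$ be the member of 2-36, and let $D$ be its negative section. Then
$f_*\OO(D)=\OO\oplus\OO(-2)$, and Lemma \ref{L:P2} applies with $B_a=\OO(D+(2-a)h)$.

The member of 3-29 is the blow-up of $\PP(\OO\oplus\OO(1))$ along a line in its negative section.
By an elementary transformation, it is the blow-up of $Y$ in a curve $C$ that is disjoint from $D$
and maps isomorphically to a line. Apply Lemma \ref{L:insert} with $\mathbb X'=(B_1[1],B_0)$. The
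six line bundles have degrees $0,1,2,0,1,2$ on $C$, so (i) and (ii) hold.

Up to shift, each $X^\vee\otimes X'$ is $\OO(h)$, $\OO(2h)$, or $\OO(D+eh)$ with $e\geq-1$. For
these bundles, restriction to $C$ is surjective on cohomology. Hence
$\Hom^\bullet(X(E),X')\subset\Hom^\bullet(X,X')$, and the new sequence is narrow.

\subsubsection{The family 2-24}
Let $Z\subset\PP^2\times\PP^2$ be a smooth divisor of bidegree $(1,2)$, with hyperplane classes
$h$ and $H$. The first projection $f$ is a conic bundle, and the second is a $\PP^1$-bundle. Let
$Q_h$ and $Q_H$ be the pullbacks of $T_{\PP^2}(-1)$ from the two factors. The Koszul resolution of
$Z$ gives
\[
f_*\OO(H)=\OO^3,\qquad f_*\OO(-H)=\OO(-1)[-1],\qquad
f_*Q_H=\OO^3\oplus\OO(-1),\qquad f_*Q_H^\vee=0.
\]
In particular, $\Hom^\bullet(\OO(H),\OO(h))=\C[-1]$. Let
\[
0\to\OO(h)\to\cU\to\OO(H)\to0
\]
be the non-split extension. Then $f_*\cU^\vee=0$ and $f_*\cU=\OO(1)\oplus\OO^3$. Set
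$(B_2,B_1,B_0)=(Q_H,\cU,Q_H(h))$. The pushforwards $f_*B_a$ are as required in Lemma \ref{L:P2},
and $f_*B_a^\vee=0$.

The $\PP^1$-bundle structure gives $\Hom^\bullet(F(h),G)=0$ for $F$ and $G$ pulled back from the
second factor. Moreover, $\Hom^\bullet(Q_H,\OO(h))$ and $\Hom^\bullet(\OO(H),Q_H(h))$ both equal
$H^\bullet(Q_H^\vee(h))=0$. With the defining extension of $\cU$, it follows that $(B_2,B_1,B_0)$ is
exceptional, and that
\[
\Hom^\bullet(B_2,B_1)=\C^3=\Hom^\bullet(B_1,B_0).
\]
The Koszul resolution shows that $\Hom^\bullet(B_2,B_0)$ lies in degree $0$, because
$\mathcal End(T_{\PP^2})$ has no higher cohomology and $H^2(\mathcal End(T_{\PP^2})(-2))=0$.

The subcategory generated by the six objects contains $\OO$, $Q_H$ and $\OO(H)$, hence all
pullbacks from the second factor. It contains $\OO(h)$ and $Q_H(h)$, hence $\OO(h-H)$. It also
contains $Q_h$. The equation of $Z$ gives an exact sequence
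$0\to\OO(h-2H)\to Q_h\to\OO(2H)\to0$, so the subcategory contains $\OO(h-2H)$. By the projective
bundle formula, the sequence is full, and Lemma \ref{L:P2} applies.

\subsubsection{The family 3-31}
Here $Z=\PP(\OO\oplus\OO(1,1))$ over $\PP^1\times\PP^1$. For the negative section $D$, the
pushforward of $\OO(D)$ is $\OO\oplus\OO(-1,-1)$. For $u,v\in\{0,1\}^2$, take the objects
$\OO(u)[3-|u|]$ followed by the objects $\OO(v)(D)[2-|v|]$, where $|u|=u_1+u_2$.

Consider the morphisms from the first group to the second. The summand $\OO$ contributes only if
$v\geq u$, and then in degree $1+|v-u|$. The summand $\OO(-1,-1)$ contributes only if $v_i\neq u_i$
for both $i$, and then in degree $1+|v|$. In both cases, degree $3$ forces $u=0$. So the sequence
is narrow.

\subsection{Quintic del Pezzo fibrations}\label{ss:quintic}
The remaining families are 3-8, 4-13, 5-1 and 6-1. They have a common description.

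\begin{lemma}
Each member of these families is the blow-up of a $\PP^2$-bundle $Y\to\PP^1$ along a disjoint union
$C$ of smooth rational curves, with $g\colon C\to\PP^1$ finite of degree $4$. The components of $C$
have degrees $(4)$, $(3,1)$, $(2,1,1)$ and $(1,1,1,1)$ over $\PP^1$, respectively.
\end{lemma}

\begin{proof}
A member of 3-8 is a divisor in $\mathbb F_1\times\PP^2$, given by a section of
$\OO(1)\boxtimes\OO(2)$ with $\OO(1)$ pulled back from $\PP^2$. The ruling of $\mathbb F_1$
exhibits it as the blow-up of $\PP^1\times\PP^2$ in a smooth complete intersection $C$ of divisors
of bidegrees $(0,2)$ and $(1,2)$. The Koszul resolution gives $C\cong\PP^1$.

A member of 4-13 is the blow-up of $(\PP^1)^3$ in a curve of tridegree $(1,1,3)$. This curve lies
on $\Delta\times\PP^1$, for a smooth curve $\Delta$ of bidegree $(1,1)$. Perform the elementary
transformation of the $\PP^1$-bundle over the last two factors. This contracts the threefold to a
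new $\PP^1$-bundle, with centre a rational curve of degree $3$ over the last factor. The strict
transform of $\Delta\times\PP^1$ misses this centre, and it meets each fibre over the last factor
in a section of self-intersection $2-3=-1$. Contracting it to a curve gives $Y$.

A member of 5-1 is the blow-up of $Q$ in three points of a conic, and then in the conic. Projection
from one of the points shows that it is the blow-up of $\PP^3$ in a line, in two fibres of the
exceptional divisor, and in a disjoint conic. Let $Y$ be the blow-up of the line.

Finally, 6-1 is the blow-up of $\PP^1\times\PP^2$ in four constant sections.
\end{proof}

Let $f\colon Z\to\PP^1$ be the resulting fibration and $F$ its fibre class. Let $E$ be the
exceptional divisor and $H$ a relative hyperplane class on $Y$. Let $r$ be the number of
components of $C$. We write $\delta$ for the degree over $\PP^1$ of the component under
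consideration, and $\omega_g$ for the relative dualizing sheaf of $g$. It has degree $2\delta-2$.

\begin{lemma}\label{L:splitting}
After adding a multiple of $F$ to $H$, the following hold, where $h=2H-E+F$.
\begin{enumerate}[label=(\alph*)]
\item We have $f_*\OO(h-H)=\OO[-1]$. The connecting map $g_*\OO_C(H+F)\to R^1f_*\OO(h-H)$ induces an
isomorphism $\OO_C(H+F)\cong\omega_g$.
\item The bundle $\cV=f_*\OO(H)$ is $\OO^{4-r}\oplus\OO(-1)^{r-1}$, and
$H^0(\cV)=H^0(\OO_C(H))$.
\item For $r=1,2,3,4$, the bundle $\cW=f_*\OO(h)$ is $\OO(1)\oplus\OO$, $\OO^2$,
$\OO\oplus\OO(-1)$ and $\OO(-1)^2$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Z$ is Fano, no line in a fibre of $Y$ meets $C$ in a scheme of length at least $3$. So we
have an exact sequence of vector bundles
\[
0\to\cV\to g_*\OO_C(H)\xrightarrow{\ \lambda\ }\Lambda\to0,
\]
where $\Lambda=R^1f_*\OO(H-E)$ is a line bundle. Normalize $H$ such that $\Lambda=\OO(-1)$.

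By duality, $\lambda$ corresponds to a map $\OO_C(H+F)\to\omega_g$. Suppose that this map vanishes
at a point $x$. Then $\lambda$ kills the socle at $x$ of the corresponding fibre of $g$. So this
socle is spanned by a linear form, which vanishes on a subscheme of length $3$. This is
impossible, and (a) follows.

Thus $H$ has degree $\delta-2$ on each component of $C$, and this component contributes
$\OO^{\delta-1}\oplus\OO(-1)$ to $g_*\OO_C(H)$. This gives (b).

The fibres of $g$ impose independent conditions on conics. So $\cW(-1)$ is the kernel of the
surjection $S^2\cV\to g_*\OO_C(2H)$. Comparing degrees gives
$\deg\cW=4(1-r)-(4-3r)+2=2-r$. Moreover, $H^0(\cW(-1))$ is the kernel of
$S^2H^0(\OO_C(H))\to H^0(\OO_C(2H))$. It has dimension $1$ for $r=1$, and it vanishes for $r=2,3$.
For $r=4$, we have $\cW\subset(S^2\cV)(1)=\OO(-1)^6$. This determines $\cW$ in each case.
\end{proof}

For a divisor $G$, write $[G]=\OO(G)\otimes f^*\Db(\PP^1)$. Let $\mathcal C\cong\Db(C)$ be the
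subcategory generated by the sheaves $M_E$, where $M_E$ is the pullback to $E$ of a line bundle $M$
on a component of $C$. Orlov's formulas give $\Db(Z)=\langle[-H],[0],[H],\mathcal C\rangle$. We have
$-K_Z\equiv h+H$ modulo $F$. So moving the first component to the end gives
$\langle[0],[H],\mathcal C,[h]\rangle$.

Now mutate $\mathcal C$ to the left through $[H]$. The resulting subcategory $\cF\cong\Db(C)$ is
generated by the objects $\cF_M$ defined by the triangles
\begin{equation}\label{eq:FM}
\cF_M\to(f^*g_*M)(H)\to M_E(H).
\end{equation}
We obtain
\begin{equation}\label{eq:twoSODs}
\Db(Z)=\langle[0],\cF,[H],[h]\rangle=\langle\cF,[H],[h],[h+H]\rangle .
\end{equation}
In the rest of this subsection, we denote line bundles by their divisors.

\begin{lemma}\label{L:homs}
Let $K$ be the kernel of $g^*\cV\to\OO_C(H)$. For all $a\in\Z$:
\begin{enumerate}[label=(\alph*)]
\item $\Hom^\bullet(aF,\cF_M)=H^\bullet(C,K\otimes M(-aF))$;
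\item $\Hom^\bullet(\cF_M,H+aF)=H^\bullet(C,M^\vee\otimes\omega_g(aF))$;
\item $\Hom^\bullet(\cF_M,h+aF)=0$;
\item $\Hom^\bullet(\cF_M,h+H+aF)$ is an extension of $H^\bullet(C,M^\vee(2H+F+aF))$ by
$H^\bullet(C,M^\vee\otimes\omega_g\otimes g^*\cW(a))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the projection formula, the pushforward of \eqref{eq:FM} under $f$ is the map
$g_*(g^*\cV\otimes M)\to g_*(M(H))$. This gives (a).

There are no morphisms from $\mathcal C$ to objects pulled back from $Y$. So (b) follows from
\eqref{eq:FM} and duality for $g$. For the same reason, for any divisor $G$ on $Y$,
\[
\Hom^\bullet(M_E(H),G-E)=\Hom^\bullet_C(M,\OO_C(G-H))[-1].
\]
Taking $G=3H+F+aF$ gives (d). For $G=2H+F+aF$, we find that $\Hom^\bullet(\cF_M,h+aF)$ is a shift of
the cone of
\[
\Hom^\bullet_C(M,\OO_C(H+F+aF))\to\Hom^\bullet_{\PP^1}(g_*M,\OO(a)),
\qquad\varphi\mapsto\lambda\circ g_*\varphi .
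\]
This map is an isomorphism by Lemma \ref{L:splitting}(a).
\end{proof}

\begin{proposition}
Every member of the families 3-8, 4-13, 5-1 and 6-1 has a narrow sequence.
\end{proposition}

\begin{proof}
Let $c=-1$ for 3-8, and $c=0$ otherwise. On each component of $C$, let $M$ and $M'$ be the line
bundles of degrees $(c+1)\delta-1$ and $(c+1)\delta-2$. Consider the exceptional sequence
\[
\mathbb M=\bigl(\cF_{M'}[2],\ \cF_M[1],\ (H+(c-1)F)[1],\ H+cF,\ (h+(c-1)F)[1],\ h+cF\bigr),
\]
where the first pair occurs once for each component. It generates $\langle\cF,[H],[h]\rangle$.

All morphisms within $\mathbb M$ lie in degrees $1$ and $2$. Within each pair, they lie in degree
$1$. From $[H]$ to $[h]$, the claim follows from $f_*\OO(h-H)=\OO[-1]$. From $\cF$ to $[h]$, there are
no morphisms. From $\cF$ to $[H]$, the line bundles in Lemma \ref{L:homs}(b) have the following
degrees:
\[
\begin{array}{c|cc}
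&(H+(c-1)F)[1]&H+cF\\\hline
\cF_{M'}[2]&0&\delta\\
\cF_M[1]&-1&\delta-1
\end{array}
\]
This gives morphisms in degrees $1$ and $2$ only.

\emph{The families 3-8, 5-1 and 6-1.}
By \eqref{eq:twoSODs}, the sequence $(\OO(-F)[3],\OO[2],\mathbb M)$ is full and exceptional. By Lemma
\ref{L:splitting}, all summands of $\cV(c)$ and $\cW(c)$ have degree at least $-1$. So there are no
higher Ext-groups from $\OO(-F)$ and $\OO$ to $H+cF$ and $h+cF$. All other Ext-groups from these
two objects to $\mathbb M$ are cohomology groups of bundles on curves.

Hence the only possible violation of narrowness is the group
$\Hom(\OO,\cF_{M'})=H^0(K\otimes M')$. For 3-8, and for components with $\delta=1$, it vanishes because
$\deg M'<0$ and $\cV$ has no summand of positive degree. For the component with $\delta=2$ in 5-1, we
have $M'=\OO$ and $g^*\cV=\OO\oplus\OO(-2)^2$. The summand $\OO$ maps isomorphically to the
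restriction of $\OO(H)$, so $H^0(K)=0$.

\emph{The family 4-13.}
By \eqref{eq:twoSODs}, the sequence
\[
\bigl(\mathbb M,\ h+H-F,\ (h+H)[-1]\bigr)
\]
is full and exceptional. We check the condition of Remark \ref{R:dual}.

The morphisms from $[H]$ and $[h]$ to the last pair are cohomology groups of twists of $\cW$ and $\cV$.
They satisfy the bounds because $H^0(\cW(-1))=H^0(\cV(-1))=0$.

Since $\cW=\OO^2$, the line bundles in Lemma \ref{L:homs}(d) for $M'$ and $a=-1$ have degrees
$\delta-2$ and $0$. For $M'$ and $a=0$, the degrees are larger. So there are no higher Ext-groups from
$\cF_{M'}$ to the last pair. From $\cF_M$, there are only $\Ext^0$ and $\Ext^1$. Thus all morphisms lie
in degrees $1$ and $2$, except that morphisms to the last object may also have degree $3$.
\end{proof}

This completes the proof of Theorem \ref{T:54}.

\section{Obstructions and the proof of the main theorem}

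In this section, $Z$ is a Fano variety of arbitrary dimension. The total space $U$ of $\omega_Z$
resolves the affine cone. Its canonical bundle is trivial, and
$H^{>0}(U,\OO_U)=\bigoplus_{j\geq0}H^{>0}(Z,L^j)=0$ by Kodaira vanishing. So the vertex is a rational
Gorenstein singularity.

\begin{theorem}\label{T:obstruction}
Let $X$ be a projective variety with a KSOD. Assume that $X$ is smooth outside a point $s$, which is
analytically isomorphic to the vertex of $C(Z)$. Then $H^q(Z,\Omega_Z^p)=0$ for $p\neq q$, and
$H^1(Z,\Omega_Z^1\otimes L)=0$.
\end{theorem}

\begin{proof}
We use two consequences of \eqref{eq:ksod} from \cite[Section 4]{KPS}. There is a decomposition
\begin{equation}\label{eq:perf}
\Dperf(X)=\langle\cP,\Dperf(R_1),\ldots,\Dperf(R_l)\rangle ,
\end{equation}
and $\Dsg(X)=\langle\Dsg(R_1),\ldots,\Dsg(R_l)\rangle$ is idempotent complete.

\emph{Step 1: Hodge numbers.}
The group $K_0(\Dsg(X))$ is generated by the classes of the simple $R_i$-modules. Set $X_0=C(Z)$. By
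\cite{Or3}, the category $\Dsg(X_0)$ is dense in $\Dsg(X)$. So its Grothendieck group embeds into that
of $\Dsg(X)$ by \cite{Th}, and is finitely generated.

The complement of the vertex in $X_0$ is a line bundle over the divisor at infinity $Z_\infty\cong Z$.
Hence restriction $G_0(X_0)\to K_0(Z_\infty)$ is surjective. Let $Y_0\to X_0$ be the resolution by
$q\colon Y_0=\PP(\OO\oplus L)\to Z$, and let $\iota\colon Z_\infty\to Y_0$ be the inclusion. The pullback
of a perfect complex on $X_0$ has a class of the form $q^*\alpha+\iota_*\beta$. Restriction to the
exceptional divisor shows that $\alpha\in\Z[\OO_Z]$. Restriction to $Z_\infty$ gives
$\alpha+(1-[\omega_Z])\beta$. Thus we obtain a surjection
\[
K_0(\Dsg(X_0))\to K_0(Z)\big/\bigl(\Z[\OO_Z]+(1-[\omega_Z])K_0(Z)\bigr).
\]
Since $1-[\omega_Z]$ is nilpotent, $K_0(Z)$ is finitely generated. So the rational Chow groups of $Z$ are
finite dimensional. By \cite{Ki}, the motive of $Z$ is then a sum of Lefschetz motives, and the first
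claim follows.

\emph{Step 2: Hochschild homology.}
Let $\pi\colon Y\to X$ be the resolution that is formally isomorphic to $U$ along its exceptional divisor.
Finite dimensional algebras have no Hochschild homology in negative degrees. So \eqref{eq:perf} gives
$\HH_{-1}(X)=\HH_{-1}(\cP)$. Since $s$ is rational and $\cP$ is admissible in $\Db(X)$, the functor
$\pi^*\colon\cP\to\Db(Y)$ is fully faithful and has a right adjoint. Therefore
$\pi^*\colon\HH_{-1}(X)\to\HH_{-1}(Y)$ is injective.

In characteristic zero, there is a functorial decomposition
\[
\HH_i(X)=\bigoplus_pH^{p-i}(X,\wedge^p\mathbb L_X),
\]
where $\mathbb L_X$ is the cotangent complex \cite{BF,Ke}. Hence
$H^2(X,\mathbb L_X)\to H^2(Y,\Omega_Y^1)$ is injective. The cone of $\mathbb L_X\to R^0\pi_*\Omega^1_Y$ is
supported at $s$ and lies in degrees $\leq0$. So $H^2(X,\mathbb L_X)=H^2(X,R^0\pi_*\Omega_Y^1)$. The Leray
spectral sequence now shows that
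\[
H^1(Y,\Omega^1_Y)\to H^0(X,R^1\pi_*\Omega_Y^1)=H^1(U,\Omega_U^1)
\]
is surjective. The equality holds by the theorem on formal functions.

The de Rham differential vanishes on $H^1(Y,\Omega_Y^1)$ by Hodge theory. So it vanishes on
$H^1(U,\Omega_U^1)$. Contraction with the Euler vector field also vanishes on this group, since
$H^1(U,\OO_U)=0$. By Cartan's formula, the part of $H^1(U,\Omega_U^1)$ of weight one for the
$\C^*$-action is therefore zero. This part is $H^1(Z,\mathcal J)$, where
\[
0\to\Omega_Z^1\otimes L\to\mathcal J\to L\to0
\]
is the weight one part of the cotangent sequence of $U\to Z$. Every section $\sigma$ of $L$ lifts to the
section $d\sigma$ of $\mathcal J$. So $H^1(Z,\Omega_Z^1\otimes L)$ embeds into $H^1(Z,\mathcal J)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The implications (d)$\Rightarrow$(c) and (b)$\Rightarrow$(a) are immediate. The implication
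(c)$\Rightarrow$(b) is \cite[Theorem 1.3]{KP}, and (a)$\Rightarrow$(e) is Theorem \ref{T:obstruction}.

Assume (e). We have $H^3(Z,\Omega^1_Z\otimes L)=0$ by Akizuki--Nakano vanishing, so
$\chi(\Omega^1_Z\otimes L)\geq0$. For a del Pezzo surface, Riemann--Roch gives
$\chi(\Omega^1_Z\otimes L)=2K_Z^2-10$. For a threefold, we have $b_3=2h^{1,2}=0$. Riemann--Roch and
$c_1c_2=24$ give
\[
\chi(\Omega_Z^1\otimes L)=\chi(\Omega^1_Z)+c_1^3-\tfrac34c_1c_2=(-K_Z)^3-18-\rho(Z).
\]
This proves (f).

Finally, assume (f). In dimension at most two, (d) is \cite[Example 1.2]{KP}. In dimension three, $Z$
belongs to one of the families in Example \ref{ex:list}, and (d) follows from Theorems \ref{T:54} and
\ref{T:narrow}.
\end{proof}

\end{document}
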